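\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of a stronger lower bound on the\\ maximum number of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that some sets of $n$ points in the plane have $\Omega(42.5^n)$
crossing-free geometric graphs. This implies the bound of Huemer, Pilz and
Silveira (2019), whose base is $42.1166\ldots$. The proof rests on a single
recurrence, and all of its arithmetic can be done by hand.
\end{abstract}

\section{Introduction}

A \emph{plane graph}, or \emph{crossing-free geometric graph}, on a set of $n$
labeled points is a set of segments between these points with pairwise disjoint
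interiors. We assume that no three points are collinear, and ask how many plane
graphs such a set can have. The number is at most exponential in
$n$~\cite{ajtai}, and Gabrielsson, Sheffer and Sober\'on~\cite{gss} recently
lowered the upper bound to $O(162.23^n)$. Lower bounds have come from the double
chain, with $\Omega(39.79^n)$ plane graphs~\cite{gnt}, and from the double
zig-zag chain, with $\Omega(41.18^n)$~\cite{aichholzer}. The best previous bound
that we know of is $\Omega(42.116673256039055102^n)$, proved by Huemer, Pilz and
Silveira~\cite{hps} for a generalized double zig-zag chain. Here we give a
short, self-contained proof of the stronger bound $\Omega(42.5^n)$.

The proof in~\cite{hps} splits each graph into an outer and an inner part. For
the outer part, it derives a production matrix by a case analysis and computes
the largest eigenvalue of a $1024\times1024$ instance. For the inner part, it
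maximizes an entropy expression in five variables numerically, and it uses the
known counts for convex position and for the double chain.

We keep the split into two parts but need none of the other steps. We classify
graphs by the number of points that are not hidden behind an edge. One
recurrence describes how this number changes when two point sets are joined.
Two short inductions on the recurrence then handle the inner and the outer
part. The second induction shows that an explicit weighted count is exactly
multiplicative, which replaces the eigenvalue computation. The argument does not
depend on the shape of the repeated piece of the point set, and a piece with
seven points gives the new bound.

Our framework comes from work on triangulations. Chains, their convex and
concave sums, twin chains, and polynomials that record what remains visible are
taken from Rutschmann and Wettstein~\cite{rw}. So is the idea of gaining by
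alternating the two sums, which underlies their Koch chains. Our two weights
correspond to the weights $2^a$ and $(a+1)2^a$ in their count of triangulations
of twin chains; see also~\cite{akm}. Polynomials that count triangulations and
multiply under convex sums go back to Hurtado and Noy~\cite{hn} and to Bacher
and Mouton~\cite{bm}, and Bui~\cite{bui} relates them to those of~\cite{rw}. For
plane graphs, the constant $2+\sqrt2$ for the edges between two facing chains is
due to Garc\'ia, Noy and Tejel~\cite{gnt}, and hidden points are used for the
inner part in~\cite{aichholzer,hps}. What we add is the multiplicative weight
for plane graphs, the treatment of both parts by one recurrence, and the
resulting bound. No result of these papers is used in the proof.

\paragraph{Outline.}
Section~\ref{sec:warmup} explains where the weight comes from.
Section~\ref{sec:chains} defines the point sets, and Section~\ref{sec:counting}
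counts their graphs. In Section~\ref{sec:bound} we choose the repeated piece and
obtain the theorem. Section~\ref{sec:note} compares our formula with the values
in~\cite{hps}.

\section{Warm-up: a weight for convex position}\label{sec:warmup}

This section serves only as motivation. Insert the points $(i,i^2)$ from left to
right, and ignore edges between consecutive points. Suppose that the current
graph has $a+1$ points with no edge passing above them. The next point can be
joined to any subset of these points that omits the last one. The empty subset
turns $a$ into $a+1$, and for $1\le i\le a$ there are $2^{i-1}$ subsets that
turn $a$ into $a+1-i$. If the graph is given a weight $h(a)$, then each
insertion multiplies the total weight by $\rho$, provided that
\[
h(a+1)+\sum_{i=1}^a 2^{i-1}h(a+1-i)=\rho\,h(a)\qquad(a\ge0).
\]
Subtracting twice the equation for $a-1$ leaves
$h(a+1)=(1+\rho)h(a)-2\rho h(a-1)$. For $\rho=3+2\sqrt2$ this recurrence has the
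double root $2+\sqrt2$, and the solution with $h(0)=1$ and $h(1)=\rho$ is
$h(a)=(1+a/\sqrt2)(2+\sqrt2)^a$. Note that $2\rho$ is the known growth rate for
convex position~\cite{fn}. We will see that the same weight works when a whole
piece is attached at once.

\section{Twin chains}\label{sec:chains}

\subsection{The construction}

A \emph{chain} of \emph{length} $m\ge1$ is a sequence of points $p_i=(i,y_i)$,
$0\le i\le m$, in which every \emph{chord} $p_ip_j$ with $j\ge i+2$ passes
either strictly above all of $p_{i+1},\dots,p_{j-1}$ or strictly below all of
them. We call the chord \emph{upper} or \emph{lower} accordingly, and say that
it \emph{covers} these points. No three points of a chain are collinear. We
write $E$ for a chain of length~$1$.

Let $A$ and $B$ be chains, where $A$ has length $m$. Translate $B$ so that its
first point is the last point $p_m$ of $A$, and number the points consecutively.
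Call the chords $p_ip_j$ with $i<m<j$ \emph{bridges}. Now raise every point
$p_k$ by $M\max(0,k-m)$. This fixes $A$ and shears $B$, so the chords within $A$
and within $B$ keep their types. For a bridge $p_ip_j$, the function
$\max(0,x-m)$ is convex and not affine on $[i,j]$. Hence, if $M$ is large, every
bridge passes strictly above all points between its ends. The resulting chain is
the \emph{convex sum} $A\vee B$. If instead $-M$ is large, all bridges are lower
chords, and we get the \emph{concave sum} $A\wedge B$. Only the types of the
chords will matter, and not the value of~$M$.

Fix a chain $K$ of length $\ell$, the \emph{pocket}, and an integer $N\ge1$. Put
\[
X=\underbrace{K\vee\dots\vee K}_{N\text{ copies}},\qquad
Y=X\vee X,\qquad Z=Y\wedge Y,
\]
where repeated sums are formed from left to right. Our point set is the
\emph{twin chain} $Z$. It has $n=4\ell N+1$ points.

\subsection{Counting strategy}

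Two chords $p_ip_k$ and $p_jp_l$ \emph{interleave} if $i<j<k<l$. An \emph{upper
graph} of a chain $C$ is a set of upper chords, possibly empty, no two of which
interleave. Its \emph{width} is the number of points that none of its chords
covers, minus one. The width lies between $1$ and the length of $C$. Let
\[
U_C(t)=\sum_{G\text{ upper graph of }C}t^{\operatorname{width}(G)} .
\]
Lower graphs and the polynomial $L_C(t)$ are defined in the same way from the
lower chords. For example, $U_E=L_E=t$.

An upper graph is crossing-free. Indeed, the $x$-ranges of two of its chords
either have disjoint interiors or are nested. In the second case, both ends of
the inner chord lie on or below the outer chord, and at least one lies strictly
below it. Lower graphs are crossing-free by symmetry. Moreover, the interiors of
upper chords lie strictly above the path $p_0p_1\dots p_m$, and those of lower
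chords lie strictly below it. So we may combine any upper graph, any lower graph
and any set of edges of this path. Thus $Z$ has at least
\begin{equation}\label{eq:split}
2^{n-1}\,U_Z(1)\,L_Z(1)
\end{equation}
plane graphs. The lower chords of $Z$ run in the region between the two copies
of $Y$ and form the \emph{inner part}. The upper chords form the \emph{outer
part}.

\section{Counting for the inner and outer parts}\label{sec:counting}

From now on $\lambda=2+\sqrt2$, so that $\lambda^2=4\lambda-2$ and
$\lambda/\sqrt2=\lambda-1$.

\subsection{A recurrence for bridges}

Write $[a]=\{1,\dots,a\}$. A \emph{staircase} in $[a]\times[b]$ is a subset in
which any two elements are comparable in the componentwise order. If its largest
element is $(i,j)$, its \emph{width} is $(a-i)+(b-j)+1$. Let $S_{a,b}(t)$ be the
sum of $t^{\operatorname{width}}$ over the nonempty staircases in
$[a]\times[b]$. In particular, $S_{a,0}=S_{0,b}=0$. Define a bilinear product of
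polynomials by
\[
t^a*t^b=t^{a+b}+S_{a,b}(t).
\]

\begin{lemma}\label{lem:sums}
For all chains $A$ and $B$,
\[
U_{A\wedge B}=U_AU_B,\quad U_{A\vee B}=U_A*U_B,\qquad
L_{A\vee B}=L_AL_B,\quad L_{A\wedge B}=L_A*L_B.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat upper graphs. Fix upper graphs of $A$ and $B$,
of widths $a$ and $b$. Their union has width $a+b$. In $A\wedge B$ no bridge is
an upper chord, which gives the first formula.

In $A\vee B$ we may also add bridges. A bridge interleaves with none of the
fixed chords exactly if both of its ends are uncovered. Going outwards from the
common point of $A$ and $B$, number the other uncovered points $1,\dots,a$ in
$A$ and $1,\dots,b$ in $B$. The available bridges are then the pairs in
$[a]\times[b]$, and two of them interleave exactly if they are incomparable. So
the sets of bridges that we may add are the staircases. A staircase with largest
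element $(i,j)$ covers $i+j-1$ further points, which leaves a graph of width
$(a-i)+(b-j)+1$.
\end{proof}

\begin{lemma}\label{lem:rec}
For $a,b\ge1$,
\begin{equation}\label{eq:rec}
S_{a,b}=t^{a+b-1}+2\,(S_{a-1,b}+S_{a,b-1}-S_{a-1,b-1}).
\end{equation}
\end{lemma}

\begin{proof}
The staircase $\{(1,1)\}$ contributes $t^{a+b-1}$. The other nonempty staircases
come in pairs of equal width that differ only in the element $(1,1)$. A
staircase without $(1,1)$ avoids the first row or the first column, since
$(1,j)$ and $(i,1)$ are incomparable for $i,j>1$. Deleting that row or column
from the grid preserves the width. The bracket counts these staircases by
inclusion and exclusion.
\end{proof}

\subsection{Inner part}

We first show that joining a chain to a copy of itself turns the value of a
polynomial at $\lambda$ into an actual number of graphs.

\begin{lemma}\label{lem:double}
Let $P=c_1t+\dots+c_nt^n$ with all $c_k\ge0$. Then
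$(P*P)(1)\ge P(\lambda)^2/(\lambda n)^4$.
\end{lemma}

\begin{proof}
Let $d_k=\sum_{a+b=k}S_{a,b}(1)$, so that $d_0=d_1=0$ and $d_2=1$.
Summing~\eqref{eq:rec} gives $d_k=k-1+4d_{k-1}-2d_{k-2}$ for $k\ge2$. If
$d_{k-1}\ge\lambda d_{k-2}$, then $d_k\ge(4-2/\lambda)d_{k-1}=\lambda d_{k-1}$.
By induction, $d_k\ge\lambda^{k-2}$ for $k\ge2$. So for each $k\ge 2$ there are
$a,b\ge1$ with $a+b=k$ and $S_{a,b}(1)=S_{b,a}(1)\ge\lambda^{k-2}/k$.

A staircase in $[a]\times[b]$ and a staircase in $(a,b)+[b]\times[a]$ together
form a staircase in $[k]\times[k]$. Hence
$(t^k*t^k)(1)\ge(\lambda^{k-2}/k)^2$, and this also holds for $k=1$. Now choose
$k\le n$ with $c_k\lambda^k\ge P(\lambda)/n$. Then
\[
(P*P)(1)\ge c_k^2\,(t^k*t^k)(1)
\ge\Bigl(\frac{c_k\lambda^k}{\lambda^2k}\Bigr)^2
\ge\frac{P(\lambda)^2}{(\lambda n)^4}.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:sums} we have $L_Y=L_K^{2N}$ and $L_Z=L_Y*L_Y$. Therefore
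\begin{equation}\label{eq:inner}
L_Z(1)\ge\frac{L_K(\lambda)^{4N}}{(\lambda n)^4}.
\end{equation}

\subsection{Outer part}

Let $H$ be the linear map from polynomials to real numbers given by
\[
H(t^a)=h(a)=\Bigl(1+\frac a{\sqrt2}\Bigr)\lambda^a .
\]

\begin{lemma}\label{lem:mult}
$H(P*Q)=H(P)\,H(Q)$ for all polynomials $P$ and $Q$.
\end{lemma}

\begin{proof}
We have $h(a)h(b)-h(a+b)=\frac12ab\lambda^{a+b}$. By bilinearity, it is thus
enough to show that $H(S_{a,b})=\frac12ab\lambda^{a+b}$. This is clear if
$ab=0$. Otherwise, \eqref{eq:rec} and induction on $a+b$ give
\begin{align*}
\frac{H(S_{a,b})}{\lambda^{a+b-2}}
&=\bigl(\lambda+(a+b-1)(\lambda-1)\bigr)+(a-1)b\lambda+a(b-1)\lambda-(a-1)(b-1)\\
&=ab\,(2\lambda-1)=\tfrac12ab\lambda^2.\qedhere
\end{align*}
\end{proof}

Lemmas~\ref{lem:sums} and~\ref{lem:mult} give $H(U_X)=H(U_K)^N$. Since
$h(a)\le n\lambda^a$ for $a<n$, it follows that $U_X(\lambda)\ge H(U_K)^N/n$. As
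$U_Z=(U_X*U_X)^2$, Lemma~\ref{lem:double} yields
\begin{equation}\label{eq:outer}
U_Z(1)\ge\frac{U_X(\lambda)^4}{(\lambda n)^8}
\ge\frac{H(U_K)^{4N}}{\lambda^8n^{12}}.
\end{equation}

\subsection{Combining the parts}

\begin{proposition}\label{prop:pocket}
Let $K$ be a chain of length $\ell$, and let
\[
\gamma(K)=2\,\bigl(H(U_K)\,L_K(\lambda)\bigr)^{1/\ell}.
\]
For every $c$ with $0<c<\gamma(K)$, there are sets of $n$ points in general
position with $\Omega(c^n)$ plane graphs.
\end{proposition}

\begin{proof}
For $n=4\ell N+1$, the bounds \eqref{eq:split}, \eqref{eq:inner}
and~\eqref{eq:outer} show that $Z$ has at least
$\gamma(K)^{n-1}/(\lambda^{12}n^{16})=\Omega(c^n)$ plane graphs. For other large
$n$, add fewer than $4\ell$ points in general position to such a set and leave
them isolated.
\end{proof}

\section{A lower bound using a zig-zag pocket}\label{sec:bound}

Let $V=E\vee E$, and take the pocket
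\[
K=V\wedge V\wedge V .
\]
It has length $6$, and its only upper chords are $p_0p_2$, $p_2p_4$ and
$p_4p_6$. (To draw it, use the heights $0,4,10,9,10,4,0$.) The
recurrence~\eqref{eq:rec} gives the following polynomials.
\[
\begin{array}{c|l|l}
a & S_{a,1} & S_{a,2}\\ \hline
1 & t & t^2+2t\\
2 & t^2+2t & t^3+4t^2+6t\\
3 & t^3+2t^2+4t & t^4+4t^3+10t^2+16t\\
4 & t^4+2t^3+4t^2+8t & t^5+4t^4+10t^3+24t^2+40t
\end{array}
\]
By Lemma~\ref{lem:sums} we have $U_V=t^2+t$ and $L_V=t^2$, and hence
\begin{align*}
U_K&=(t^2+t)^3=t^6+3t^5+3t^4+t^3,\\
L_K&=(t^2*t^2)*t^2=(t^4+t^3+4t^2+6t)*t^2\\
   &=t^6+2t^5+9t^4+24t^3+56t^2+92t.
\end{align*}
We evaluate these with the values
\[
\begin{array}{c|r|r}
a & \lambda^a & h(a)\\ \hline
1 & 2+\sqrt2 & 3+2\sqrt2\\
2 & 6+4\sqrt2 & 14+10\sqrt2\\
3 & 20+14\sqrt2 & 62+44\sqrt2\\
4 & 68+48\sqrt2 & 260+184\sqrt2\\
5 & 232+164\sqrt2 & 1052+744\sqrt2\\
6 & 792+560\sqrt2 & 4152+2936\sqrt2
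\end{array}
\]
Since $\sqrt2>1.414$, we obtain
\[
H(U_K)=8150+5764\sqrt2>16300,\qquad L_K(\lambda)=2868+1972\sqrt2>5656.
\]
Finally, $16300\cdot5656>9600^2$ and $9600>21.25^3$, so
$\gamma(K)>2\cdot21.25=42.5$. Proposition~\ref{prop:pocket} with $c=42.5$ now
gives the result.

\begin{theorem}\label{thm:main}
There are sets of $n$ points in general position in the plane that have
$\Omega(42.5^n)$ crossing-free geometric graphs. In particular, they have
$\Omega(42.116673256039055102^n)$ such graphs.
\end{theorem}

\section{A note on the pockets used earlier}\label{sec:note}

The earlier constructions correspond to the pocket $K=E\wedge\dots\wedge E$ of
length $k+1$. For $k=0$ we get $\gamma(K)=20+14\sqrt2=39.79\ldots$, and for
$k=1$ we get $\gamma(K)=41.18\ldots$. These are the known bases for the double
chain and the double zig-zag chain.

For general $k$ we have $U_K=t^{k+1}$, so the closed form $h(k+1)$ takes the
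place of the eigenvalue in~\cite{hps}. For $k=2$ it equals
$62+44\sqrt2=124.225396\ldots$. This is a root of
\[
x^3-125x^2+96x+28=(x-1)(x^2-124x-28),
\]
the polynomial found experimentally by Rote, as reported in~\cite{hps}. For
$k=5$ it equals $8304.13\ldots$, while the finite matrix of~\cite{hps} gives
$8303.61\ldots$. In this case $L_K=t^6+5t^5+18t^4+52t^3+121t^2+197t$, and
$\gamma(K)=42.117\ldots$. So Proposition~\ref{prop:pocket} also yields the bound
of~\cite{hps} from the pocket used there.

\section{Conclusions}

Every chain $K$ gives a lower bound on the maximum number of plane graphs
through just two numbers, $H(U_K)$ and $L_K(\lambda)$. We chose a pocket for
which both are quick to compute by hand, and we do not claim that it is the best
one. It remains open to determine the supremum of $\gamma(K)$ over all chains.
The Koch chains of~\cite{rw} are natural candidates to examine.

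\end{document}
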